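# Critical Times and Exact Gates in Hamiltonian Switching Control of Central Spin Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze Hamiltonian switching control of a qubit coupled to $n$ bath spins, at fixed control amplitude and for arbitrary $n$. For equal isotropic couplings at least as strong as the qubit splitting, we prove that i) every single-qubit gate can be implemented at any fixed fidelity below one in time $O(\sqrt n\log n)$ and depth $O(n\log^3 n)$, ii) the $Z$, Hadamard and T gates need time $\Omega(\sqrt n)$ to reach four nines under any control of the same amplitude, and iii) fidelity exactly one is reached in time and depth polynomial in $n$. The critical time, previously estimated numerically for $n\le4$, is thus determined up to one logarithmic factor. A version of the lower bound holds for unbounded controls and disproves the conjecture of Arenz, Gualdi and Burgarth that the minimum gate time saturates with bath size. For one or two qubits with dipole-dipole couplings to any number of two-level systems, we show that switching alone gives exact gates for almost all coupling constants.

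## I. Introduction

Solid-state qubits interact coherently with nearby spins and two-level systems (TLS) that cannot be addressed directly. A gate must therefore undo the resulting entanglement with a field that acts only on the qubit. Hamiltonian switching is a simple ansatz for this task. Like the Quantum Approximate Optimization Algorithm [1], it alternates between two fixed Hamiltonians and varies only their hold times.

Yang, Kosut and Whaley [2] optimized such protocols numerically for central spin models. They found that the fidelity rises to a plateau at a critical time and a critical depth. For equal isotropic couplings and $n=1,2,3,4$, the critical times were about $10,20,40,70$, while the best fidelity fell from 8.14 to 5.38 nines. For dipolar TLS baths they obtained roughly four to five nines, and 9.48 nines for $n=2$ after also optimizing the pulse amplitudes with GRAPE. These data leave open whether the cost grows exponentially with $n$, and whether the plateaus are limits of the ansatz.

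Few analytical results apply in this regime. Arenz, Gualdi and Burgarth [3] proved that the isotropically coupled qubit is controllable for every $n$, without a bound on time or depth. For equal couplings scaled as $n^{-1/2}$, they conjectured that the minimum gate time saturates. Polynomial gate times are known for a spin star with unbounded controls on every bath spin [4]. Dynamically corrected gates [5] and high-order decoupling [6] need a coupling that is weak on the time scale of the control. In the isotropic model of Ref. [2], however, the typical bath field exceeds the control by a factor of order $\sqrt n$. General speed limits follow from weakly broken symmetries [7,8], once a suitable symmetry has been identified.

Here we show that the critical time of that model lies between $\sqrt n$ and $\sqrt n\log n$, up to constants. The upper bound comes from driving of order $n$ transitions simultaneously. The lower bound comes from an almost conserved bilinear form, which also disproves the saturation conjecture. We further obtain exact gates for both types of coupling, at polynomial cost in the isotropic case. All results are analytical.

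Section II defines the models, and Sec. III describes the control ansatz. Section IV introduces the fidelity and two approximation lemmas. The results are stated in Sec. V and discussed in Sec. VI, and Sec. VII concludes. The proofs are in the Appendices.

## II. Physical Models

We use $\hbar=1$. The Pauli operators are $\boldsymbol\sigma=(X,Y,Z)$ for the qubit and $x_q,y_q,z_q$ for bath spin $q$. The operator norm is $\|\cdot\|$, and $\|M\|_2^2=\mathrm{tr}(M^\dagger M)/\dim$ defines the normalized Frobenius norm. Constants written as $C$ or hidden in $O(\cdot)$ depend only on the ratio $A/E$ defined below, unless stated otherwise.

### A. Isotropic Couplings

With a control field $u(t)$ and constants $E,A>0$, the Hamiltonian is

$$H(u)=-\frac E2Z+uX+A\sum_{q=1}^n(Xx_q+Yy_q+Zz_q).\tag{1}$$

Reference [2] uses $A=E$. The coupling equals $2A\,\boldsymbol\sigma\cdot\mathbf J$, where $\mathbf J$ is the total bath spin. The dynamics therefore splits into *sectors* of bath spin $j$. We label them by $N=2j+1$, so that $N\le n+1$ and $N\equiv n+1 \pmod 2$. All copies of a sector evolve identically, and we keep one copy, of dimension $2N$ including the qubit.

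With $K=2\boldsymbol\sigma\cdot\mathbf J+1$ and $\mathbf S=\mathbf J+\boldsymbol\sigma/2$, we have

$$K^2=N^2,\qquad [K,S_a]=0,\qquad \{K,\sigma_a\}=4S_a.\tag{2}$$

In all derivations for this model we set $E=1$. Except in Appendix D, we also add the constant $A$ to Eq. (1), so that the coupling reads $AK$.

Let $w_N$ be the fraction of the bath dimension that belongs to sector $N$. Since

$$N^2-1=4\mathbf J^2=3n+2\sum_{q<r}(x_qx_r+y_qy_r+z_qz_r),$$

the first two moments of $N^2-1$ under $w_N$ are $3n$ and $15n^2-6n$. With Hölder's inequality this gives

$$\sum_Nw_N\sqrt{N^2-1}\ge\sqrt{9n/5},\qquad \sum_Nw_NN^2\le4n.\tag{3}$$

If $N$ exceeds an integer $R$, at least half of the $J_z$ eigenstates in the sector have $|J_z|\ge j/2\ge R/4$. Hoeffding's inequality for $2J_z=\sum_qz_q$ then gives

$$\sum_{N>R}w_N\le4e^{-R^2/8n}.\tag{4}$$

### B. Dipole-dipole Couplings

For one qubit coupled to TLS, the Hamiltonian is

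$$H(u)=-\frac E2Z+uX-\sum_{q=1}^n\frac{\Delta_q}2z_q+\sum_{q=1}^n\frac{A_q}4(Xx_q+Yy_q).\tag{5}$$

We allow any $\Delta_q\ge0$, which covers both the lab frame and the rotating frame of Ref. [2].

The two-qubit model consists of two such systems, each with its own TLS. The qubits have positive splittings $E_0\ne E_1$, a coupling $\gamma Z_0Z_1$ with $\gamma\neq0$, and a common control term $u(X_0+X_1)$.

## III. Bipartite Control with Hamiltonian Switching

As in Ref. [2], the two available Hamiltonians are $H_{A,B}=H(\pm2E)$ for one qubit and $H_{A,B}=H(\pm E_0)$ for two. A *switching protocol* of depth $p$ has the propagator

$$U=e^{-iH_B\beta_p}e^{-iH_A\alpha_p}\cdots e^{-iH_B\beta_1}e^{-iH_A\alpha_1},\qquad \alpha_i,\beta_i\ge0,$$

and duration $T=\sum_i(\alpha_i+\beta_i)$. We first design a piecewise smooth control and then convert it to this form.

### A. Control Ansatz

Consider Eq. (1) with $A\ge E=1$. Write $u=\pm(\frac12+\sqrt2\,v)$, so that $|v|\le1$ implies $|u|\le2$. Then

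$$H=AK+h\sigma_\pm+v(t)(\sigma_\pm-\sigma_\mp),\qquad \sigma_\pm=\frac{\pm X-Z}{\sqrt2},\qquad h=\frac1{\sqrt2}.$$

The axes of $\sigma_+$ and $\sigma_-$ are perpendicular, and $K$ is rotation invariant. For either sign, a rotation of coordinates therefore gives

$$H=H_0+v(t)V,\qquad H_0=AK+hZ,\qquad V=Z+X.\tag{6}$$

The constant part of $u$ thus gives the drive a component along the static field.

The operator $H_0$ is a Breit–Rabi Hamiltonian [9] and conserves $S_z=m$. For $|m|\le N/2-1$, the states $|{\uparrow},m-\frac12\rangle$ and $|{\downarrow},m+\frac12\rangle$ span a *block*, on which

$$H_0=\begin{pmatrix}2Am+h&A\sqrt{N^2-4m^2}\\ A\sqrt{N^2-4m^2}&-2Am-h\end{pmatrix}.$$

Its eigenvalues are $\pm\lambda_{N,m}$, and the matrix element of $V$ between its eigenvectors can be taken to be $s_{N,m}$, where

$$\lambda_{N,m}=\sqrt{A^2N^2+4Ahm+h^2},\qquad s_{N,m}=\frac{A\sqrt{N^2-4m^2}}{\lambda_{N,m}}.\tag{7}$$

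The two *edge states* $m=\pm N/2$ have $Z=\pm1$ and energies $\lambda_{N,\pm N/2}=AN\pm h$.

Fix an integer cutoff $R\ge2$ and consider only the sectors $N\le R$. For each sign of the bias, let $\mathcal G_\pm$ be the group of unitaries that act

- as an arbitrary element of $SU(2)$ on each block, and
- as $e^{-i\theta Z}$ on the edge states, with one angle $\theta$ common to all sectors.

In the original coordinates, $\mathcal G_\pm$ contains $e^{-i\theta\sigma_\pm}\otimes I$. By the Euler decomposition, every $W\otimes I$ with $W\in SU(2)$ is a product of three elements of $\mathcal G_+\cup\mathcal G_-$.

**Proposition 1.** *Let $g\in\mathcal G_\pm$, $0<\eta\le1$ and $(2R)^{-1/2}\le s\le1$. There is a switching protocol with $AT\in2\pi\mathbb Z$ and*

$$T\le\frac{CR\log R}{\eta s^2},\qquad p\le\frac{CT^2}{\eta}\log\frac{2T}\eta,$$

*such that $\|U-g\|_2\le\eta+4s$ in every sector $N\le R$. If $s=(2R)^{-1/2}$, then $\|U-g\|\le\eta$ in these sectors.*

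The proof is in Appendix B. There are of order $R^2$ blocks, and their frequencies can be resolved in a time of order $R$. We drive each block with its own tone. If the tones add in phase, the amplitude limit forces a duration of order $R^2$. However, pulse areas matter only modulo $2\pi$, so each can be rounded at random to have zero mean. The tones then add like a random trigonometric polynomial, and a duration of order $R\log R$ suffices. This step combines randomized rounding [10] with the Salem–Zygmund estimate [11].

## IV. Methods

### A. Unitary Fidelity

We use the fidelity of Refs. [2,12], which allows an arbitrary unitary $\Phi$ on the bath. For a target gate $W$,

$$\sqrt F=\frac{\big\|\mathrm{tr}_S[(W\otimes I)^\dagger U]\big\|_1}{\dim},\qquad \xi^2:=\min_\Phi\|U-W\otimes\Phi\|_2^2=2(1-\sqrt F).$$

Here $\|\cdot\|_1$ is the trace norm and $\mathrm{tr}_S$ is the partial trace over the qubits. Global phases are irrelevant, so we take $\det W=1$.

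For the isotropic model, define $\xi_N$ in the same way within sector $N$. The trace norm is additive over sectors, and hence

$$1-F\le\xi^2=\sum_Nw_N\xi_N^2,\qquad \xi_N^2\le2.\tag{8}$$

Reference [2] locates the critical time at the onset of a numerical plateau. We define $T^*(\varepsilon)$ as the infimum of the durations of switching protocols with $F\ge1-\varepsilon$. This definition does not depend on an optimizer.

### B. Averaging with Many Tones

Error bounds for the rotating wave approximation are given, for example, in Refs. [13,14]. We need one that depends only logarithmically on the number of tones.

**Lemma 1.** *Let $H_0$ have eigenvalues $E_a$, and let the Hermitian matrix $V$ satisfy $\max_a\sum_b|V_{ab}|\le4$ in the eigenbasis. Let $v(t)=\sum_{k=1}^Mc_ke^{-i\omega_kt}$ be real, with $|c_k|\le c$ and with the $\omega_k$ at least $\delta$ apart. Suppose that whenever $V_{ab}\neq0$, each $E_a-E_b-\omega_k$ is either zero or at least $\delta$ in modulus. Set*

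$$\bar G_{ab}=V_{ab}\sum_{k:\ \omega_k=E_a-E_b}c_k,\qquad \ell=\frac{1+\log M}\delta.$$

*On any interval of length $\tau\ge\ell$, the interaction-picture propagator of $H_0+v(t)V$ satisfies*

$$\|U_I-e^{-i\tau\bar G}\|\le C(c\ell+c^2\ell\tau).$$

### C. Conversion to Hold Times

The conversion uses a classical fact from the Markov moment problem [15]: finitely many moments of a bounded function can be matched by a bang-bang function.

**Lemma 2.** *Let $H(u)=H(0)+uX$ with $\|H(0)\|\le\Lambda$ and $\Lambda\ge1$. Let $u$ be an entire function, real on the real axis, with $|u(z)|\le\Lambda$ for $|\mathrm{Im}\,z|\le1/\Lambda$. Suppose $|u|\le2$ on an interval of length $\tau\ge\Lambda$. For $0<\eta\le1$, there is a control with values $\pm2$ and at most $C\tau^2\eta^{-1}\log(2\tau/\eta)$ switches whose propagator over this interval is within $\eta$ of that of $u$ in operator norm.*

Both lemmas are proved in Appendix A.

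## V. Results

### A. Single Qubit

#### 1. Isotropic coupling

**Theorem 1 (fast gates).** *Let $A\ge E$. For every $n\geq1$, every target $W$ and $0<\varepsilon\le1/2$, there is a switching protocol with $F\ge1-\varepsilon$ and*

$$ET\le C\varepsilon^{-3/2}\sqrt{n\log(1/\varepsilon)}\,\log(n+1),\qquad p\le C_\varepsilon\,n\log^3(n+1),$$

*where $C_\varepsilon$ depends only on $\varepsilon$ and $A/E$.*

For the converse, let $\chi\in[0,\pi]$ be the angle through which $W$ turns the control axis, so that $\cos\chi=\frac12\mathrm{tr}(XW^\dagger XW)$. For the $Z$, Hadamard and T gates, $\chi$ equals $\pi$, $\pi/2$ and $\pi/4$.

**Theorem 2 (speed limit).** *Suppose an integrable control $u(t)$ in Eq. (1) implements $W$ with fidelity $F$ in time $T$, and let $\xi^2=2(1-\sqrt F)$.*

*(a) For every $A>0$, with no restriction on the control amplitude,*

$$\frac{ET}2\ge\sqrt{\frac{3n}{20}}\,\sin\chi-\Big(2\sqrt n+\frac E{2A}\Big)\xi.$$

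*(b) If $A\ge E$ and $|u|\le2E$, then*

$$3ET+2\ge\Big(\frac16\sin\frac\chi2-5\xi\Big)\sqrt n.$$

*If in addition $F=1$, then $3ET+2\ge\frac n8\sin\frac\chi2$.*

Theorems 1 and 2 are proved in Appendices B and C. At four nines we have $5\xi<0.051$, whereas $\frac16\sin\frac\pi8>0.063$. For $A\ge E$, for each of the three gates above and for every fixed $0<\varepsilon\le10^{-4}$, it follows that

$$\boxed{\ \frac{\sqrt n}{250}-1\ \le\ ET^*(\varepsilon)\ \le\ C_\varepsilon\sqrt n\,\log(n+1).\ }$$

The lower bound covers all pulse shapes with $|u|\le2E$. Optimizing amplitudes within this range can therefore shorten the critical time by at most a factor of order $\log n$.

Part (a) also applies to the model of Ref. [3]. After a rotation of axes, that model is Eq. (1) with $E=2$, $A=n^{-1/2}$ and an unrestricted control. Its Hadamard target has $\chi=\pi/2$. The minimum gate time is defined there by a threshold of $0.995$ on a fidelity $f_1\le F$ or $f_2=\sqrt F$. Either choice implies $\xi\le0.1$, so

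$$T\ge\big(\sqrt{0.15}-0.3\big)\sqrt n>0.08\sqrt n.$$

**Corollary.** *The minimum Hadamard gate time in the equal-coupling model of Ref. [3] diverges with the bath size. The saturation conjecture is therefore false.*

The remaining error in Theorem 1 can be removed at polynomial cost.

**Theorem 3 (exact gates).** *Let $A\ge E$. For every $n$ and every $W\in SU(2)$, there is a switching protocol with $U=W\otimes I$ whose duration $ET$ and depth $p$ are bounded by a polynomial in $n$.*

The proof is in Appendix D. By Theorem 2(b), an exact gate with $\chi\ne0$ needs time $\Omega(n)$. Exact gates are thus asymptotically slower than gates of any fixed fidelity below one.

#### 2. Dipole-dipole coupling

**Theorem 4.** *Fix $n$, $E>0$ and $\Delta_q\ge0$ in Eq. (5). For Lebesgue-almost all couplings $(A_1,\dots,A_n)$ and every $W\in SU(2)$, some switching protocol of finite depth gives $U=W\otimes I$.*

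Appendix E gives the proof, with explicit sufficient conditions on the couplings. It also treats two equally coupled TLS in the rotating frame. Reference [2] tentatively lists the qubit as uncontrollable in that case, and we show that it is controllable.

### B. Two Qubits

**Theorem 5.** *In the two-qubit model, fix all splittings, $\gamma$ and the numbers of TLS. For Lebesgue-almost all TLS couplings and every $W\in SU(4)$, some switching protocol of finite depth gives $U=W\otimes I$. In particular, CNOT can be implemented with $F=1$.*

This is also proved in Appendix E.

## VI. Discussion

Table I compares these results with earlier ones.

| Model | Quantity | Earlier result | This work |
|---|---|---|---|
| Isotropic, $A=E$ | Critical time | About $10,20,40,70$ for $n=1,\dots,4$ [2] | $\Omega(\sqrt n)$ and $O(\sqrt n\log n)$ |
| Isotropic, $A=E$ | Depth | About $10,20,32,60$ for $n=1,\dots,4$ [2] | $O(n\log^3n)$ |
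| Isotropic, $A=E$ | Fidelity | 8.14 to 5.38 nines [2]; controllable, with no cost bound [3] | 1, at polynomial cost |
| Isotropic, $A=n^{-1/2}$, $E=2$, unbounded control | Hadamard time | Conjectured to saturate [3] | Above $0.08\sqrt n$ |
| Dipolar, one qubit | Fidelity | Up to 5.15 nines, or 9.48 with GRAPE [2] | 1, for almost all couplings |
| Dipolar, two qubits | CNOT fidelity | About four nines [2] | 1, for almost all couplings |

*Table I. Summary of results. The time and depth scalings are at fixed fidelity.*

The fidelity plateaus of Ref. [2] are therefore not limits of the ansatz in these models. They may still be close to optimal at the durations and depths explored there. Our constants are not optimized, and we do not claim shorter protocols for $n\le4$. The polynomial in Theorem 3 has high degree, and Theorems 4 and 5 give no bound on cost.

The speed limit has a simple interpretation. At times much shorter than $\sqrt n/E$, a large bath acts almost like a classical field of unknown direction. A control along $x$ cannot distinguish two total fields related by a rotation about $x$. A gate that moves the $x$ axis must wait until the quantum response of the bath removes this ambiguity.

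The constructions assume known parameters, instantaneous switching and no Lindblad bath. The isotropic results rely on the couplings being equal.

## VII. Summary and Conclusions

We have determined the critical time of Hamiltonian switching in the strongly and equally coupled central spin model up to a factor $\log n$. It grows as the square root of the bath size, and a nearly linear depth suffices. The same two Hamiltonians give exact gates at polynomial cost. Exact one- and two-qubit gates also exist for generic dipolar TLS baths of any size.

Open problems include removing the logarithm, finding the optimal time for exact gates, and determining the scaling for unequal isotropic couplings.

## Appendix A: Approximation Lemmas

### 1. Proof of Lemma 1

Let $\rho=c\ell$. We may assume $\rho\le1/100$, since otherwise the bound is trivial. Divide the interval into equal windows of length $\tau_0\in[\ell,2\ell]$.

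For a function $f$ on $[0,\tau_0]$, let $\|f\|_{\mathcal W}$ be the infimum of $\sum_i|f_i|$ over all representations $f(t)=\sum_if_ie^{i\nu_it}$ with countably many real frequencies. This Wiener norm is submultiplicative and dominates the supremum norm. The Fourier series of the triangle wave gives $\|t\|_{\mathcal W}\le\tau_0$. Consequently

$$\Big\|\int_0^te^{i\nu t'}dt'\Big\|_{\mathcal W}\le2\min(\tau_0,|\nu|^{-1}).$$

Here we use the expression $(e^{i\nu t}-1)/i\nu$ when $|\nu|\tau_0>1$, and its power series otherwise.

For any real $\omega$, the $r$-th nearest tone on either side of $\omega$ is at distance at least $(r-1)\delta$. Hence

$$\sum_k2c\min(\tau_0,|\omega-\omega_k|^{-1})\le2c(2\tau_0+2\ell)\le12\rho.$$

For all real $\nu$ and $t_0$, the map $f\mapsto\int_0^tv(t_0+t')e^{i\nu t'}f(t')dt'$ therefore has norm at most $12\rho$ with respect to $\|\cdot\|_{\mathcal W}$.

A matrix element of the $r$-th Dyson term on a window is a sum over paths. Each summand is $V_{a_ra_{r-1}}\cdots V_{a_1a_0}$, times a phase, times $r$ such maps applied to the constant function. The absolute row and column sums of this term are at most $(48\rho)^r$, and so is its operator norm. The terms with $r\ge2$ thus sum to $O(\rho^2)$.

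The interaction-picture Hamiltonian is $\bar G+\dot\Gamma(t)$, where

$$\Gamma_{ab}(t)=V_{ab}\sum_{k:\ \omega_k\ne E_a-E_b}\frac{c_k\,e^{i(E_a-E_b-\omega_k)t}}{i(E_a-E_b-\omega_k)}.$$

Both $\bar G$ and $\Gamma$ are Hermitian. The separation hypotheses give $\|\Gamma\|\le8\rho$ and $\|\tau_0\bar G\|\le8\rho$. The propagator on a window $[t,t']$ is therefore

$$I-i\tau_0\bar G-i\Gamma(t')+i\Gamma(t)+O(\rho^2)=e^{-i\Gamma(t')}e^{-i\tau_0\bar G}e^{i\Gamma(t)}+O(\rho^2).$$

When the windows are multiplied, the interior factors $e^{\pm i\Gamma}$ cancel. There are at most $\tau/\ell$ windows, so the total error is $O(\rho+\rho^2\tau/\ell)$. ∎

### 2. Proof of Lemma 2

Divide the interval into $\lceil16\tau^2/\eta\rceil$ equal cells. Their length satisfies $\Delta\le\eta/(16\tau)\le1/(16\Lambda)$.

On one cell, the vectors $(\int ft^i\,dt)_{i=0}^k$ with $|f|\le2$ form a compact convex set. Among those whose first $k$ entries agree with the moments of $u$, choose one with the largest last entry. It is a boundary point, so it maximizes $\int fq\,dt$ for some nonzero polynomial $q$ of degree at most $k$. It is therefore realized by $u_*=2\,\mathrm{sgn}\,q$. This control has at most $k$ switches in the cell, and $u_*-u$ is orthogonal to all polynomials of degree below $k$.

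Let $U(t)$ be the propagator of $u$. In its interaction picture, the control $u_*$ has the Hamiltonian $(u_*-u)\hat X(t)$, where $\hat X=U^{-1}XU$. The function $U$ is entire and is unitary on the real axis. Grönwall's inequality gives $\|U^{\pm1}\|\le e^2$, and hence $\|\hat X\|\le e^4$, on the strip $|\mathrm{Im}\,z|\le1/\Lambda$. By Cauchy's estimates, $\hat X$ differs on a cell from a polynomial of degree below $k$ by at most $2e^416^{-k}$.

Since $|u_*-u|\le4$, the first Dyson term on a cell is at most $8e^416^{-k}\Delta$, and the remainder is at most $8\Delta^2$. Summing over the cells bounds the error by $8e^416^{-k}\tau+\eta/2$. This is at most $\eta$ for some $k=O(\log(2\tau/\eta))$. ∎

## Appendix B: Construction of Fast Gates

### 1. Proof of Proposition 1

We work in the coordinates of Eq. (6) and in the sectors $N\le R$.

*Transition frequencies.* The operator $Z$ preserves $m$, and $X$ changes it by one. Up to sign, the transition frequencies of $V$ in sector $N$ are therefore among

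$$0,\qquad \lambda_{m+1}-\lambda_m,\qquad 2\lambda_m,\qquad \lambda_{m+1}+\lambda_m.$$

Equation (7) and $AN-h\le\lambda_m\le AN+h$ give

$$2h\ \ge\ \lambda_{m+1}-\lambda_m=\frac{4Ah}{\lambda_{m+1}+\lambda_m}\ \ge\ \frac{2h}{N+h}\ \ge\ \delta:=\frac1{2R}.$$

The frequencies $2\lambda_m$ and $\lambda_{m+1}+\lambda_m$ thus interlace with gaps of at least $\delta$. They lie in the band $[2AN-2h,\,2AN+2h]$. Distinct values of $N$ differ by at least two, so the bands are separated by at least $4A-4h>1$. Blocks occur only for $N\ge2$, and those bands are at least as far from $[0,2h]$.

The separation hypotheses of Lemma 1 hence hold for any set of block tones $\pm2\lambda_{N,m}$, and each tone is resonant only with its own block. They also hold for a single tone at zero frequency, which is resonant only with the diagonal of $V$. Each row of $V$ has at most six nonzero entries and $V^2=2$, so the absolute row sums are at most $\sqrt{12}<4$. There are at most $R^2$ blocks, so $\ell=O(R\log R)$.

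*Pulse sequence.* Call a block *active* if $s_{N,m}\ge s$. Let $\tau$ be the smallest number such that

$$\tau\ge C_1\frac{R\log R}{\eta s^2},\qquad 4A\tau\in2\pi\mathbb Z,$$

where $C_1$ is a sufficiently large constant. We use four consecutive stages of length $\tau$. In the first, $v=\theta_0/\tau$ is constant, with $\theta_0\in[0,2\pi)$. In the other three,

$$v(t)=\sum_{k\ \mathrm{active}}\frac{2\theta_k}{\tau s_k}\cos(2\lambda_kt+\phi),\tag{B1}$$

where $k=(N,m)$, the phases are $\phi=0,\pi/2,0$ in turn, and each stage has its own angles $|\theta_k|\le2\pi$.

By Lemma 1 with $c=2\pi/(\tau s)$, the total propagator is within $O(\ell/(\tau s^2))\le\eta/2$ of

$$g'=e^{-4i\tau H_0}G_3G_2G_1G_0.$$

Here $G_0=\exp(-i\theta_0\,\mathrm{diag}\,V)$ acts as an element of $SU(2)$ on each block and as $e^{-i\theta_0Z}$ on the edge states. In the eigenbasis of an active block, $G_1,G_2,G_3$ are exponentials of $-i\theta_k$ times the Pauli $x$, $y$ and $x$ matrices, respectively. They act trivially elsewhere.

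On the edge states, $g'=e^{-i(4\tau h+\theta_0)Z}$, and we choose $\theta_0$ so that this agrees with $g$. On each block, $e^{-4i\tau H_0}$ and $G_0$ lie in $SU(2)$. By the Euler decomposition, we can then choose angles $\theta_k\in[0,2\pi)$ so that $g'=g$ on every active block.

*Amplitude.* Independently replace each $\theta_k$ by $\theta_k-2\pi$ with probability $\theta_k/2\pi$. This leaves $g'$ unchanged and gives every term of Eq. (B1) zero mean. For fixed $t$, each term ranges over an interval of length at most $4\pi/(\tau s)$. Hoeffding's inequality gives

$$\Pr\big(|v(t)|>\tfrac12\big)\le2\exp\Big(-\frac{\tau^2s^2}{32\pi^2R^2}\Big).$$

Also $|\dot v|=O(R^3/(\tau s))$. Hence $|v|\le1$ holds throughout if $|v|\le\frac12$ on a suitable grid of $O(R^4)$ points. Since $\tau s\ge C_1R\log R$, a union bound shows that this happens with positive probability. We fix such a choice.

*Switching.* The moduli of the Fourier coefficients of $v$ sum to at most $R$, and its frequencies are at most $4AR$. Lemma 2 therefore applies to each stage with $\Lambda=5AR$ and accuracy $\eta/8$. It gives a switching protocol with $T=4\tau$, the stated depth, and $\|U-g'\|\le\eta$.

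*Inactive blocks.* Let $|m|=N/2-i$ with $i\ge1$. Then $N^2-4m^2\ge2iN$ and $\lambda_{N,m}\le2AN$, so $s_{N,m}^2\ge i/(2N)$. Sector $N$ thus has at most $4Ns^2$ inactive blocks, which occupy a fraction at most $4s^2$ of its dimension. It follows that $\|g'-g\|_2\le4s$. If $s=(2R)^{-1/2}$, every block is active and $g'=g$. ∎

### 2. Proof of Theorem 1

Choose

$$R=\min\Big\{n+1,\ \big\lceil\sqrt{8n\log(16/\varepsilon)}\big\rceil\Big\},\qquad \eta=\frac{\sqrt\varepsilon}{30},\qquad s=\max\{\eta,(2R)^{-1/2}\}.$$

Apply Proposition 1 to the three Euler factors of $W\otimes I$. For either value of $s$, each factor has error at most $5\eta$ in $\|\cdot\|_2$. Hence $\xi_N\le\sqrt\varepsilon/2$ for $N\le R$.

By Eq. (4), the remaining sectors have total weight at most $\varepsilon/4$. Equation (8) then gives $1-F\le\varepsilon/4+\varepsilon/2<\varepsilon$. The bounds on $T$ and $p$ follow from Proposition 1. ∎

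## Appendix C: Speed Limit

We follow the principle that a weakly broken symmetry implies a speed limit [7,8]. Here the symmetry is a bilinear form.

### 1. An almost conserved form

Fix a sector $N$ and use the original coordinates, in which $H(u)=AK-Z/2+uX$. In the standard angular momentum basis, $H(u)$ is real and symmetric. Define

$$D=ZJ_y-Y\tilde J_z,\qquad \tilde J_z=J_z-\frac1{4A}.$$

Then $D=D_0+Y/(4A)$, where $D_0=ZJ_y-YJ_z=\frac i4[K,X]$. In particular $\|D\|\le N/2+1/(4A)$.

Equation (2) and the Pauli algebra give

$$\{D_0,K\}=\{D_0,X\}=0,\qquad \{D_0,Z\}=2J_y,\qquad \{Y,K\}=4J_y+2Y.$$

Therefore, for every value of $u$,

$$\{D,H(u)\}=-J_y+\tfrac14(4J_y+2Y)=\tfrac12Y.$$

Since $H^{\mathsf T}=H$, we have $\frac d{dt}(U^{\mathsf T}DU)=-\frac i2U^{\mathsf T}YU$. Writing a bar for complex conjugation, we obtain

$$\|DU-\bar UD\|\le T/2.\tag{C1}$$

Choose $\Phi$ so that $U'=W\otimes\Phi$ satisfies $\|U-U'\|_2=\xi_N$. Then

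$$\|DU'-\bar U'D\|_2\le r_1:=\frac T2+\Big(N+\frac1{2A}\Big)\xi_N.$$

For $W\in SU(2)$ we have $\bar W=YWY$. With $X'=W^\dagger XW$, this gives

$$W^\dagger Y(DU'-\bar U'D)=i\big(X'\otimes J_y\Phi-X\otimes\bar\Phi J_y\big)+I\otimes\big(\bar\Phi\tilde J_z-\tilde J_z\Phi\big).$$

The two terms on the right are orthogonal, so

$$\|X'\otimes J_y\Phi-X\otimes\bar\Phi J_y\|_2\le r_1,\qquad \|\bar\Phi\tilde J_z-\tilde J_z\Phi\|_2\le r_1.\tag{C2}$$

### 2. Proof of Theorem 2(a)

The component of $X'$ orthogonal to $X$ has norm $\sin\chi$, and $\|J_y\|_2^2=(N^2-1)/12$. The first inequality in Eq. (C2) therefore gives

$$\sin\chi\,\sqrt{\frac{N^2-1}{12}}\le\frac T2+\Big(N+\frac1{2A}\Big)\xi_N.$$

Average this over $N$ with weights $w_N$. Equation (3) bounds the left side from below by $\sqrt{3n/20}\,\sin\chi$. By the Cauchy–Schwarz inequality and Eqs. (3) and (8), $\sum_Nw_NN\xi_N\le2\sqrt n\,\xi$ and $\sum_Nw_N\xi_N\le\xi$. ∎

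### 3. Proof of Theorem 2(b)

For $|u|\le2$ we have $\|[S_a,H(u)]\|\le\sqrt{17}/2<2.1$. Hence $\|[J_a,U]\|\le2.1T+1$, and

$$\|[J_a,\Phi]\|_2\le r_2:=2.1T+1+N\xi_N.$$

Equation (C2) now implies

$$\|(X'\otimes\Phi-X\otimes\bar\Phi)J_y\|_2\le r_1+r_2,\qquad \|(\bar\Phi-\Phi)\tilde J_z\|_2\le r_1+r_2.$$

Because $[J_y,\tilde J_z]=iJ_x$, we have the identity

$$(X'-X)\otimes\Phi J_y\tilde J_z=(X'\otimes\Phi-X\otimes\bar\Phi)J_y\tilde J_z+X\otimes(\bar\Phi-\Phi)(\tilde J_zJ_y+iJ_x).$$

For $A\ge1$, the operators $J_x$, $J_y$ and $\tilde J_z$ have norm at most $N/2$. The right side is therefore at most $N(r_1+r_2+1)$ in $\|\cdot\|_2$. On the left, $\|X'-X\|_2=2\sin(\chi/2)$, and

$$\|J_y\tilde J_z\|_2^2=\frac1N\sum_{\mu=-j}^j\frac{j(j+1)-\mu^2}2\Big(\mu^2+\frac1{16A^2}\Big)\ge\frac{N^4-1}{240}\ge\frac{N^2(N^2-1)}{240}.$$

It follows that

$$\sin\frac\chi2\,\sqrt{\frac{N^2-1}{60}}\le2.6T+2+\Big(2N+\frac12\Big)\xi_N.\tag{C3}$$

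Averaging as before gives $\sqrt{0.03\,n}\,\sin(\chi/2)\le2.6T+2+4.5\sqrt n\,\xi$, which implies the first claim. If $F=1$, every $\xi_N$ vanishes, and Eq. (C3) with $N=n+1$ gives the second. ∎

## Appendix D: Exact Gates for Isotropic Couplings

Set $R=n+1$ and use Eq. (1) without the added constant. The Hamiltonians are then traceless in each sector, so all propagators lie in $\mathcal U=\prod_NSU(2N)$. Proposition 1 is unaffected, because its protocols have $AT\in2\pi\mathbb Z$. We show that every $g\in\mathcal U$ can be reached exactly at polynomial cost, which implies Theorem 3.

### 1. Approximation of arbitrary elements

We first show that every element of $\mathcal U$ is a product of $O(R^3)$ elements of $\mathcal G_+\cup\mathcal G_-$. A qubit gate takes three factors and supplies the component in the sector $N=1$, if that sector is present. It remains to produce any element of $SU(2N)$, for $N\ge2$, with $O(N^2)$ factors and trivial action on the other sectors. We use rotations of single blocks and their conjugates by qubit gates, all of which act in one sector only.

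Take coordinates with $\sigma_+=Z$. Let $|1\rangle,\dots,|N\rangle$ be the eigenvectors of $J_z$ in increasing order, with projectors $\Pi_i$. The operator

$$B_i=|{\uparrow}\rangle\langle{\uparrow}|\otimes\Pi_i-|{\downarrow}\rangle\langle{\downarrow}|\otimes\Pi_{i+1}$$

generates rotations of one block. It commutes with $XB_iX$, and

$$B_i-XB_iX=Z\otimes(\Pi_i+\Pi_{i+1}).$$

Every element of $SU(2)$ is conjugate to a $Z$ rotation. Any qubit gate conditioned on the bath level lying in $\{i,i+1\}$ therefore takes $O(1)$ factors.

Let $N\ge3$. Every element of $SU(2)$ is a group commutator. Commutators of gates conditioned on $\{i-1,i\}$ and on $\{i,i+1\}$ thus give every gate conditioned on a single interior level $i$. For an end level, apply the gate on the end pair and undo it on the interior member. Together with the block rotations, this gives every $SU(2)$ rotation of neighboring vectors in the list

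$$|{\downarrow},1\rangle,\ |{\uparrow},1\rangle,\ |{\downarrow},2\rangle,\ \dots,\ |{\uparrow},N\rangle$$

with $O(1)$ factors. Givens elimination writes any element of $SU(2N)$ as a product of $O(N^2)$ such rotations [16].

For $N=2$, the operators $B_1\mp XB_1X$ equal $Z$ and $-2J_z$. The group $\mathcal G_-$ provides the corresponding operators along a perpendicular axis. These generate all local operators, and together with the off-diagonal block generator they generate $\mathfrak{su}(4)$. If finitely many elements generate the Lie algebra of a compact connected group, every group element is a product of a bounded number of their exponentials [17]. This settles the case $N=2$.

Now apply Proposition 1 to each factor, with $s=(2R)^{-1/2}$ and accuracy of order $\eta/R^3$. Every element of $\mathcal U$ is then reached within operator norm $\eta$, at the cost

$$T=O\big(R^8\eta^{-1}\log R\big),\qquad p=O\big(R^{16}\eta^{-3}\log^3(R/\eta)\big).\tag{D1}$$

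### 2. Removal of the residual error

Let $\mathfrak h$ be the space of Hermitian operators that preserve each sector and are traceless on it. Its dimension $d$ satisfies $d=O(R^3)$ and $R^2=O(d)$. The extreme points of its operator-norm unit ball have the eigenvalues $+1$ and $-1$, each $N$ times, in sector $N$. They are thus the conjugates of $X$ under $\mathcal U$.

As in Auerbach's lemma, choose $d$ conjugates $X_k=g_k^\dagger Xg_k$ that span the largest possible volume. They form a basis of $\mathfrak h$. By Cramer's rule, every conjugate of $X$ has coordinates in $[-1,1]$ in this basis. By convexity, so does every element of the unit ball.

Let $r=c_0/d^2$, where $c_0$ is a sufficiently small constant. For $|x|\le r$, define the protocol of depth one

$$\Theta(x)=e^{-i(r-x)H_B}e^{-i(r+x)H_A}.$$

Since $H_A-H_B=4X$ and $\|H_{A,B}\|=O(R)$,

$$\Theta(0)^\dagger\Theta(x)=I-4ixX+O(r^2R^2).$$

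Using Eq. (D1), choose protocols $L_1,\dots,L_d$ in succession so that $P_k=L_k\Theta(0)L_{k-1}\cdots\Theta(0)L_1$ is within $1/(8d)$ of $g_k$. For $\mathbf x\in[-r,r]^d$, set $U(\mathbf x)=\Theta(x_d)L_d\cdots\Theta(x_1)L_1$. Then

$$U(0)^\dagger U(\mathbf x)=\prod_{k=d}^{1}P_k^\dagger\Theta(0)^\dagger\Theta(x_k)P_k=e^{-iM(\mathbf x)},$$

where $M$ is defined by the principal logarithm. It is continuous in $\mathbf x$. Its trace on each sector lies in $2\pi\mathbb Z$ and vanishes at $\mathbf x=0$, so $M(\mathbf x)\in\mathfrak h$. Expanding the product and using $\|P_k^\dagger XP_k-X_k\|\le1/(4d)$ gives

$$M(\mathbf x)=4\sum_kx_kX_k+\mathcal E(\mathbf x),\qquad \|\mathcal E(\mathbf x)\|\le r+O(d^2r^2)\le2r.$$

Finally, choose a protocol $L$ with $\|LU(0)-g\|\le r$. Then $U(0)^\dagger L^\dagger g=e^{-iM_0}$ with $\|M_0\|\le2r$. The trace of $M_0$ on each sector lies in $2\pi\mathbb Z$ and has modulus at most $4Rr<2\pi$, so $M_0\in\mathfrak h$.

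Consider the map that sends $\mathbf x$ to the coordinates of $(M_0-\mathcal E(\mathbf x))/4$ in the basis $X_k$. This operator has norm at most $r$, so the map takes the cube $[-r,r]^d$ continuously into itself. Brouwer's theorem gives a fixed point. At that point $M(\mathbf x)=M_0$, and hence $LU(\mathbf x)=g$.

We used Eq. (D1) once with $\eta^{-1}=O(R^6)$ and $d$ times with $\eta^{-1}=O(R^3)$. Thus $T=O(n^{15})$ and $p=O(n^{35})$. ∎

## Appendix E: Controllability Analysis for Dipole-dipole Couplings

We write $M\in\mathfrak g$ when $iM$ lies in the Lie algebra generated by $iH_A$ and $iH_B$. If $M,M'\in\mathfrak g$, polynomial interpolation shows that the component of $M'$ in each eigenspace of $\mathrm{ad}_M^2=[M,[M,\cdot\,]]$ also lies in $\mathfrak g$.

### 1. Single qubit

Set $b=E/2$, $a_q=A_q/4$, $d_q=\Delta_q/2$ and $\rho_q=\sqrt{a_q^2+d_q^2}$. We assume that the $\rho_q$ are linearly independent over $\mathbb Q$ and that, for every $q$,

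$$a_q\Big[(b+d_q)(bd_q-a_q^2)+d_q\sum_{r\ne q}a_r^2\Big]\neq0.\tag{E1}$$

Each rational relation among the $\rho_q$ defines a null set of couplings, and the left side of Eq. (E1) is a nonzero polynomial in the couplings. Both assumptions therefore hold almost everywhere.

Clearly $X,H(0)\in\mathfrak g$. Decomposing $H(0)$ under $\mathrm{ad}_X^2$ shows that $\mathfrak g$ contains

$$P=\sum_q(a_qXx_q-d_qz_q),\qquad Q=-bZ+Y\sum_qa_qy_q.$$

With $c_q=\sum_{r\ne q}a_ry_r$, we have

$$\begin{aligned}[Q,z_q]&=2ia_qYx_q,&[Q,Yx_q]&=2ibXx_q-2ia_qz_q,\\ [Q,Xx_q]&=-2ibYx_q-2iZx_qc_q,&[Q,Zx_qc_q]&=2iXx_qc_q^2.\end{aligned}$$

These relations give

$$\tfrac14[Q,[Q,P]]=\sum_q(f_qXx_q+g_qz_q)+\sum_{q,r,s\ \mathrm{distinct}}a_qa_ra_s\,Xx_qy_ry_s,\tag{E2}$$

where

$$f_q=a_q\Big(b^2+bd_q+\sum_{r\ne q}a_r^2\Big),\qquad g_q=-a_q^2(b+d_q).$$

Each triple $(Xx_q,Xy_q,z_q)$ obeys the Pauli algebra, and different triples commute. In terms of these effective spins, $P$ is a sum of fields $(a_q,0,-d_q)$ of strength $\rho_q$. Under $\mathrm{ad}_P$, the one-spin terms in Eq. (E2) therefore have the frequencies $0$ and $\pm2\rho_q$. Since $y_ry_s=(Xy_r)(Xy_s)$, the three-spin terms have only the frequencies $2(\pm\rho_r\pm\rho_s)$ and $2(\pm\rho_q\pm\rho_r\pm\rho_s)$.

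By rational independence, the component of Eq. (E2) on which $\mathrm{ad}_P^2=4\rho_q^2$ is exactly the part of $f_qXx_q+g_qz_q$ perpendicular to the $q$-th field. It is nonzero, because $a_qg_q+d_qf_q$ equals the left side of Eq. (E1). Its commutator with $P$ is a nonzero multiple of $Xy_q$, and these two operators generate the whole triple. In particular $z_q\in\mathfrak g$.

Next, $\frac14[z_q,[z_q,Q]]=a_qYy_q$. Subtracting these terms from $Q$ gives $Z\in\mathfrak g$. Hence $\mathfrak g$ contains $X$, $Y$ and $Z$.

Every term of $H_A$ and $H_B$ has now been shown to lie in $[\mathfrak g,\mathfrak g]$, so $\mathfrak g=[\mathfrak g,\mathfrak g]$. A Lie algebra of anti-Hermitian matrices with this property is semisimple, and its connected group is compact. When this group is compact, each of its elements is a finite product of the factors $e^{-iH_At}$ and $e^{-iH_Bt}$ with $t\ge0$ [18]. This proves Theorem 4. ∎

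For $n=2$, $a_1=a_2=a\ne0$ and $d_1=d_2=0$, Eq. (E2) equals $(b^2+a^2)P-ba^2(z_1+z_2)$. Thus $z_1+z_2\in\mathfrak g$, and decomposing $Q$ under $\mathrm{ad}^2_{z_1+z_2}$ isolates $Z$. The qubit is therefore controllable in this case too.

### 2. Two qubits

Let $P_i$ and $Q_i$ be the operators above for qubit $i$, and impose the same assumptions on each bath. Under $\mathrm{ad}_{X_0+X_1}^2$, the term $Z_0Z_1$ has components only at the eigenvalues $0$ and $16$. The component of $H(0)$ at the eigenvalue $4$ is therefore $Q_0+Q_1$, which thus lies in $\mathfrak g$.

Since $Q_i$ anticommutes with $X_i$, we have, for every $k\geq 0$,

$$\big(\mathrm{ad}_{Q_0+Q_1}^2\big)^k(X_0+X_1)=(4Q_0^2)^kX_0+(4Q_1^2)^kX_1.$$

The eigenvalues of $Q_i^2$ are $E_i^2/4+(\sum_q\pm a_q)^2$, where the sum runs over the bath of qubit $i$. Because $E_0\ne E_1$, the two spectra are disjoint for almost all couplings. Interpolation then gives $X_0,X_1\in\mathfrak g$.

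Decomposing $H(0)$ under both $\mathrm{ad}_{X_0}^2$ and $\mathrm{ad}_{X_1}^2$ now separates $Q_0$, $Q_1$, $Z_0Z_1$ and $P_0+P_1$. Operators belonging to different qubits and their baths commute, so the single-qubit argument applies to each qubit with $P_0+P_1$ in place of $P$. The local Pauli operators and $Z_0Z_1$ generate $\mathfrak{su}(4)$. Again $\mathfrak g=[\mathfrak g,\mathfrak g]$, and Theorem 5 follows from Ref. [18]. ∎
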